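\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{observation}[definition]{Observation}

\newcommand{\DG}{D^{\mathrm{Gen}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}

\title{Unique Sink Orientations and the Power of\\ Classical Processes without Causal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A classical deterministic process connects $T$ oracle calls in a way that may be circular, yet has exactly one consistent outcome for every choice of the oracles. Abbott, Mhalla and Pocreau proved that a Boolean function computed by such a process has a decision tree of depth $T^2$, and they found functions that require depth $T^{1.26}$. They left open the true exponent, and also whether indefinite causal order has any asymptotic advantage over quantum circuits in this model. We show that the exponent is $2$, even against quantum algorithms: for every $\varepsilon>0$, there are total functions that a process computes with $T$ calls, but whose bounded-error quantum query complexity is at least $T^{2-\varepsilon}$. To certify that our processes are consistent, we use property~L, a local acyclicity condition that Gao, G\"artner and Lamperski introduced for unique sink orientations. The method behind that condition also proves the conjecture of Tselentis and Baumeler on admissible causal structures.
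\end{abstract}

\section{Introduction}
A \emph{process} has $T$ slots, each of which receives a question and returns an answer. The questions are functions of the answers, and this dependence may be circular. The only requirement is \emph{consistency}: however the individual slots turn questions into answers, exactly one vector of answers reproduces itself. The standard example is the \emph{Lugano process}. It has answers $o_1,o_2,o_3\in\{0,1\}$ and asks the questions
\begin{equation}\label{eq:lugano}
w_1=(1-o_2)\,o_3,\qquad w_2=(1-o_3)\,o_1,\qquad w_3=(1-o_1)\,o_2 .
\end{equation}
It is consistent, although no question is constant and hence no slot can come first.

Processes were characterized in this way by Baumeler and Wolf~\cite{BW1,BW2}. They form the classical deterministic part of the theory of \emph{indefinite causal order}~\cite{OCB}. See~\cite{review} for a survey and~\cite{Shmueli} for recent work on computation in this theory.

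\paragraph{The query problem.}
Let every question be a position in an unknown bit string $x$, and let every slot answer with the bit at that position. The process then computes a Boolean function $F(x)$, read off from the consistent answers. Following Abbott, Mhalla and Pocreau~\cite{AMP25}, we write $\DG(F)$ for the least number of slots needed. How much smaller can this be than the decision tree depth $D(F)$, or than the bounded-error quantum query complexity $Q(F)\leq D(F)$?

\paragraph{The advantage is at most quadratic.}
It is proved in~\cite{AMP25} that
\begin{equation}\label{eq:upper}
D(F)\leq \DG(F)^2 .
\end{equation}
By iterating a function built from (\ref{eq:lugano}), the same paper obtains $\DG\leq 3^k$ and $D=4^k$. The optimal exponent in (\ref{eq:upper}) therefore lies between $\log_34\approx1.26$ and $2$, and its value was left open.

\paragraph{Against quantum circuits, the known gains are constant.}
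Quantum processes can reduce the error with which some functions are computed from two queries~\cite{AMP24}. They can also reduce the exact query complexity of a six-bit function to three~\cite{AMP25}. Both papers ask for an asymptotic separation. Merely controlling the order of the queries in superposition gives no advantage at all~\cite{AMP24}.

\paragraph{Subcube partitions do not directly give processes.}
A process partitions the inputs into subcubes of codimension at most $T$. Ambainis, Kokainis and Kothari~\cite{AKK} separated such partitions from decision trees almost quadratically. Their construction iterates the \emph{cheat sheets} of Aaronson, Ben-David and Kothari~\cite{ABK}, and it exploits the fact that a conjunction needs an expensive certificate only for its first false term. We use both ideas.

A process, however, must remain consistent when different slots consult \emph{different} strings. Any two of its subcubes must therefore contradict each other within one and the same slot. Giving each variable a slot of its own achieves this, but loses the advantage. Slots have to be shared, and the difficulty is to share them consistently.

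\paragraph{Local acyclicity gives unique sinks.}
The answer vectors are the vertices of a cube. Orient each edge toward the endpoint at which the corresponding slot answers correctly. The consistent outcomes are then the sinks. An orientation with exactly one sink in every face is a \emph{unique sink orientation} (USO)~\cite{SW}. For example, if each slot in (\ref{eq:lugano}) repeats its question, we obtain the cyclic USO known as the spinner.

Gao, G\"artner and Lamperski~\cite{GGL} attach to each vertex a directed graph on the dimensions, its \emph{L-graph}. They prove that an orientation is a USO as soon as all these graphs are acyclic, a condition they call \emph{property~L}. An earlier theorem of this kind, with a stronger hypothesis, is due to Shih and Dong~\cite{SD}. For us, the point is that every vertex may use its own topological order. Other approaches to the consistency of processes can be found in~\cite{VOKB,Dourdent}.

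\paragraph{Our contribution: the exponent is two.}
We construct total functions with
\[
Q(F)\geq \DG(F)^{2-\varepsilon}
\]
for every $\varepsilon>0$ and arbitrarily large $\DG(F)$. Thus the exponent in (\ref{eq:upper}) is optimal, and it stays optimal when $D$ is replaced by randomized or quantum query complexity. Since classical processes are special quantum processes, this also gives the asymptotic separation asked for in~\cite{AMP24,AMP25}, in both the exact and the bounded-error setting.

On the inputs that matter, our processes need only a few of their slots, although it is hard to find out which ones. Many copies can then share one pool of slots, each copy passing on what it does not need. The order in which the copies are served is read from the input, at an address that depends on what the copies find. This is circular. But a slot that can affect the address always has a locally constant question, so the circle never closes within a single L-graph.

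Our second result is the conjecture of Tselentis and Baumeler~\cite{TB} that a directed graph is an admissible causal structure whenever each of its cycles contains two vertices with a common parent.

Section~\ref{sec:L} transfers property~L to processes. Section~\ref{sec:keys} introduces keys, which describe the slots that are needed, and Section~\ref{sec:pools} shows how to share slots. The separation is proved in Section~\ref{sec:main} and the conjecture in Section~\ref{sec:soc}. Section~\ref{sec:outlook} lists some remaining questions.

\section{Wirings, L-graphs and processes}\label{sec:L}
We use the set notation of~\cite{SW,GGL}, with $\oplus$ for the symmetric difference and $[n]=\{1,\ldots,n\}$. The vertices of the cube over a finite set $S$ are the subsets $V\subseteq S$. A map $\phi:2^S\to2^S$ is the \emph{outmap} of a cube orientation if, for all $V$ and $s$, exactly one of $\phi(V)$ and $\phi(V\oplus\{s\})$ contains $s$. The set $\phi(V)$ lists the outgoing edges at $V$. The L-graph of $\phi$ at $V$ has vertex set $S\setminus V$, and it has an arc $(i,j)$, $i\neq j$, if $j\in\phi(V)\oplus\phi(V\cup\{i\})$.

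\begin{theorem}[Gao, G\"artner and Lamperski~\cite{GGL}]\label{thm:GGL}
A cube orientation all of whose L-graphs are acyclic is a USO.
\end{theorem}

From now on, the elements of $S$ are slots. The \emph{answer} of slot $s$ at the vertex $V$ is $1$ if $s\in V$, and $0$ otherwise.

\begin{definition}
A \emph{wiring} with slots $S$ and a finite set $X$ of \emph{positions} is a family $w$ of maps $w_s:2^S\to X$, $s\in S$. Given oracles $\mu_s:X\to\{0,1\}$, $s\in S$, put
\[
\phi_\mu(V)=V\oplus\{s\in S:\mu_s(w_s(V))=1\}.
\]
A vertex with $\phi_\mu(V)=\emptyset$ is a \emph{fixed point}. The wiring is a \emph{process} if there is exactly one fixed point for every $\mu$.
\end{definition}

On input $x\in\{0,1\}^X$, we take $\mu_s=x$ for all $s$. A process together with an output map $2^S\to\{0,1\}$ \emph{computes} the total function that sends $x$ to the output at its fixed point. This is the model of~\cite{AMP25}. Fixed points are described there by their questions instead of their answers, and the two descriptions are in bijection.

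\begin{definition}
The \emph{L-graph} $\LL_w(V)$ of a wiring $w$ has vertex set $S\setminus V$, and an arc $(i,j)$ whenever
\[
w_j(V)\neq w_j(V\cup\{i\}).
\]
Here $i=j$ is allowed, and a loop counts as a cycle. The wiring has \emph{property~L} if $\LL_w(V)$ is acyclic for every $V$.
\end{definition}

For an example, replace $o_1$ by $1-o_1$ in (\ref{eq:lugano}). The L-graph at $\emptyset$ then has the arcs $(3,1),(3,2),(1,2)$. The L-graphs at $\{1\},\{2\},\{3\}$ have the single arcs $(2,3),(1,3),(2,1)$, respectively. Property~L holds, but no single order of the slots serves all vertices.

\begin{lemma}\label{lem:process}
If $w$ has property~L, then every $\phi_\mu$ is the outmap of a USO. In particular, $w$ is a process.
\end{lemma}

\begin{proof}
As there are no loops, $w_s(V)=w_s(V\oplus\{s\})$ for all $V$ and $s$. So $\phi_\mu$ is the outmap of a cube orientation. For distinct $i,j\notin V$, the relation $j\in\phi_\mu(V)\oplus\phi_\mu(V\cup\{i\})$ forces $w_j(V)\neq w_j(V\cup\{i\})$. Each L-graph of $\phi_\mu$ is therefore a subgraph of one of $w$, and Theorem~\ref{thm:GGL} applies. The fixed points are the sinks of the whole cube.
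\end{proof}

\section{Keys}\label{sec:keys}
For a partial assignment $\kappa:S_\kappa\to\{0,1\}$ with $S_\kappa\subseteq S$, let $\langle\kappa\rangle$ be the face formed by the vertices whose answers extend $\kappa$. The \emph{size} of $\kappa$ is $|S_\kappa|$.

\begin{definition}
A partial assignment $\kappa$ is a \emph{key} for $w$ if, for each $s\in S_\kappa$, the map $w_s$ is constant on $\langle\kappa\rangle$. We denote this constant by $w_s(\kappa)$. An input $x$ \emph{fits} $\kappa$ if $x(w_s(\kappa))=\kappa(s)$ for all $s\in S_\kappa$.
\end{definition}

Keys play the role of the reorientable subcubes of Schurr and Szab\'o~\cite{SS}: within $\langle\kappa\rangle$, the slots outside $S_\kappa$ are available for other work.

\begin{observation}\label{obs:fit}
If $w$ has property~L and $x$ fits a key $\kappa$, then the fixed point of $x$ lies in $\langle\kappa\rangle$.
\end{observation}

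\begin{proof}
By Lemma~\ref{lem:process}, the face $\langle\kappa\rangle$ has a sink. Since $x$ fits $\kappa$, this vertex has no outgoing edge along $S_\kappa$ either.
\end{proof}

Our induction runs over partial Boolean functions and tracks two costs.

\begin{definition}
A \emph{$(U,A)$-scheme} for a partial function $f$ on $\{0,1\}^X$ consists of a wiring with property~L on at most $U$ slots, and a set of keys, each carrying a \emph{value} in $\{0,1\}$. We require that
\begin{enumerate}
\item[(i)] these keys have size at most $A$ and pairwise disjoint faces;
\item[(ii)] every $x$ in the domain of $f$ fits one of these keys with value $f(x)$.
\end{enumerate}
\end{definition}

Once a scheme is fixed, ``key'' refers to its set of keys. By Observation~\ref{obs:fit}, an input fits at most one of them. Let the output at $V$ be the value of the key whose face contains $V$, or $0$ if there is none. This gives the following.

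\begin{observation}\label{obs:total}
If $f$ has a $(U,A)$-scheme, then a process with property~L and at most $U$ slots computes a total function that extends $f$.
\end{observation}

\section{Pools}\label{sec:pools}
Fix a $(U,A)$-scheme with wiring $w$, slots $S$ and positions $X$. We want to run $n$ copies of it on roughly $U+nA$ slots, in an order to be chosen later. Each slot of each copy is represented by several shared slots and decoded by majority, as in the simulation of shared memory by Upfal and Wigderson~\cite{UW}.

Let $M=\max(U,256nA)$, and regard $S$ as a subset of $\Z_M$. Let $c\geq20$ be a multiple of $4$, and choose \emph{shifts} $\sigma_{ja}\in\Z_M$ for $j\in[n]$, $a\in[c]$. The \emph{pool} is the slot set $P=[c]\times\Z_M$. Slot $u\in S$ of copy $j$ is represented by the \emph{bundle}
\[
B(j,u)=\{(a,u+\sigma_{ja}):a\in[c]\}\subseteq P.
\]
Bundles of the same copy are disjoint, while bundles of different copies may overlap.

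For each linear order $\rho$ of $[n]$, we define a wiring $w^\rho$ with slots $P$ and positions $[n]\times X$. Given $V\subseteq P$, declare all slots \emph{free}, and treat the copies in the order $\rho$. When copy $j$ is reached, let $N_u(b)$ be the number of free slots in $B(j,u)$ with answer $b$. Define the \emph{decoded vertex} and the \emph{margin} of a key $\kappa$ by
\[
Z=\{u\in S:N_u(1)>c/2\},\qquad
\operatorname{margin}(\kappa)=\min_{u\in S_\kappa}N_u(\kappa(u))-c/2 .
\]
A positive margin implies $Z\in\langle\kappa\rangle$, so at most one key has positive margin. There are two cases.
\begin{itemize}
\item Some key $\kappa$ has margin at least $3$. Then copy $j$ \emph{succeeds with $\kappa$}. For each $u\in S_\kappa$, the free slots of $B(j,u)$ receive the position $(j,w_u(Z))$ and cease to be free. We go on to the next copy.
\item Otherwise, copy $j$ \emph{fails}. For each $u\in S$, the free slots of $B(j,u)$ receive the position $(j,w_u(Z))$, and we stop.
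\end{itemize}
Slots left without a position receive a fixed dummy position. In both cases,
\begin{equation}\label{eq:stable}
\begin{array}{c}
\text{if $\kappa$ has positive margin and $u\in S_\kappa$,}\\
\text{then the free slots of $B(j,u)$ receive the position $(j,w_u(\kappa))$.}
\end{array}
\end{equation}

\begin{lemma}\label{lem:pool}
For every order $\rho$, the wiring $w^\rho$ has property~L.
\end{lemma}

\begin{proof}
Number the copies according to $\rho$, and fix $V\subseteq P$. Suppose that copies $1,\ldots,p-1$ succeed with keys $\kappa_1,\ldots,\kappa_{p-1}$, and that either copy $p$ fails or $p=n+1$. For $j<p$, let $P_j$ be the set of slots taken by copy $j$. Let $P_p$ contain all remaining slots.

Add a slot $i\in P_j\setminus V$ to $V$. For $l<j$, the margin of $\kappa_l$ depends only on the answers in $P_l$. By induction on $l$, copy $l$ therefore still succeeds with $\kappa_l$, takes $P_l$, and assigns the same positions. If $j<p$, the margin of $\kappa_j$ stays at least $2$, so by (\ref{eq:stable}) the positions in $P_j$ do not change either. Hence, in $\LL_{w^\rho}(V)$, arcs from $P_j$ with $j<p$ lead to strictly later sets, and arcs from $P_p$ stay in $P_p$.

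Suppose there is a cycle. It lies in $P_p$. Moreover $p\leq n$, since otherwise the slots of $P_p$ keep their dummy positions.

Assume first that adding some slot $i$ of the cycle makes copy $p$ succeed, say with $\kappa$. Then $\kappa$ has margin $2$ at $V$, and $i\in B(p,u)$ for some $u\in S_\kappa$. The margin remains positive when any single slot of $P_p$ is added. By (\ref{eq:stable}), no such addition changes the position of $i$. So no arc of the cycle enters $i$, a contradiction.

Thus copy $p$ fails at $V\cup\{i\}$ for every slot $i$ of the cycle. As $i$ has an outgoing arc, adding it must change the decoded vertex $Z$ of copy $p$. This means that $i\in B(p,u_i)$ for some $u_i\notin Z$, and that $Z$ becomes $Z\cup\{u_i\}$. An arc $(i,i')$ of the cycle now says that
\[
w_{u_{i'}}(Z)\neq w_{u_{i'}}(Z\cup\{u_i\}).
\]
The cycle therefore yields a closed walk in $\LL_w(Z)$, contradicting property~L of $w$.
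\end{proof}

Next we identify vertices near which the order $\rho$ does not matter.

\begin{definition}
Let $J\subseteq[n]$, and let $(\kappa_j)_{j\in J}$ be a tuple of keys. Consider the pairs $(j,u)$ with $j\in J$ and $u\in S_{\kappa_j}$. A slot is \emph{private} if it lies in $B(j,u)$ for exactly one such pair. The tuple is a \emph{$J$-pattern} if each of these bundles contains at least $3c/4$ private slots. A vertex \emph{shows} the pattern if, for each such pair, all private slots of $B(j,u)$ have answer $\kappa_j(u)$.
\end{definition}

Every subtuple of a pattern is again a pattern.

\begin{lemma}\label{lem:pattern}
Let $V\subseteq P$ show the $J$-pattern $(\kappa_j)_{j\in J}$.
\begin{enumerate}
\item[(a)] Suppose that $\rho$ begins with the elements of $J$, in any order, and that $|V\oplus V'|\leq2$. Then at $V'$, every copy $j\in J$ succeeds with $\kappa_j$, and for $u\in S_{\kappa_j}$ the private slots of $B(j,u)$ receive the position $(j,w_u(\kappa_j))$.
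\item[(b)] If $V$ also shows a $J'$-pattern with $J\subseteq J'$, then the two patterns agree on $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use induction along $\rho$. The copies before $j$ have only taken slots from the bundles of their own keys, so the private slots of copy $j$ are still free. Hence $\kappa_j$ has margin at least $3c/4-2-c/2\geq3$, and (\ref{eq:stable}) gives the positions.

For (b), apply (a) to both patterns, with $V'=V$ and an order that begins with $J$ and continues with $J'\setminus J$.
\end{proof}

\begin{lemma}\label{lem:shifts}
If the shifts are uniform and independent, then a fixed tuple of $n$ keys is an $[n]$-pattern with probability at least $1-nA2^{-c}$.
\end{lemma}

\begin{proof}
Fix one of the at most $nA$ bundles. Its slot in $\{a\}\times\Z_M$ fails to be private with probability at most $nA/M\leq2^{-8}$. These events are independent for different $a$. The probability that at least $c/4$ of them occur is at most $2^c\,2^{-8c/4}=2^{-c}$.
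\end{proof}

\section{Cheat sheets}\label{sec:main}
We can now state the separation.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ and every sufficiently large $T$, there is a total Boolean function $F$ that is computed by a process with property~L and at most $T$ slots, and that satisfies
\[
Q(F)\geq T^{2-\varepsilon}.
\]
\end{theorem}

By (\ref{eq:upper}), we always have $Q(F)\leq T^2$. Furthermore, a classical process is a quantum process with a diagonal process matrix~\cite{BW1,AMP25}, and each slot can answer its classical question with one call to the quantum oracle. In the notation of~\cite{AMP24}, the theorem therefore gives
\[
Q_2^{\mathrm{Gen}}(F)\leq Q_E^{\mathrm{Gen}}(F)\leq T,
\qquad\text{while}\qquad Q_E(F)\geq Q(F)\geq T^{2-\varepsilon}.
\]

We need four known facts about quantum query complexity.
\begin{enumerate}
\item[(Q1)] For partial Boolean functions $f$ and $g$, the composition on disjoint inputs satisfies $Q(g\circ f)=\Omega(Q(g)Q(f))$~\cite{HLS,Rei,LMRSS,Kimmel}.
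\item[(Q2)] Let $g$ be a partial Boolean function. An algorithm that, on every $m$-tuple of inputs from the domain of $g$, outputs all $m$ values with probability at least $0.9^m$ makes $\Omega(mQ(g))$ queries~\cite[Theorem~1.1]{LR}.
\item[(Q3)] Suppose that the acceptance probabilities of a $q$-query algorithm on $x$ and $x'$ differ by at least $1/6$. Running it on $x$ and measuring a uniformly random query then finds a position where $x$ and $x'$ differ with probability at least $1/(144q^2)$. This is the hybrid argument of~\cite{BBBV}.
\item[(Q4)] For fixed $r$, deciding whether some $r$ out of $\nu$ elements of an abelian group of order at least $\nu^r$ sum to zero takes $\Omega(\nu^{r/(r+1)})$ queries~\cite{BS}.
\end{enumerate}
The constants in (Q1) and (Q2) are absolute.

Let $h:\{0,1\}^n\to\{0,1\}$ be nonconstant, with $n\geq2$, and let $t\leq n$. By a \emph{certificate} we mean a partial assignment of at most $t$ variables that forces $h=1$. We view it as a subset of $[n]\times\{0,1\}$. We assume that every $1$-input of $h$ extends a certificate.

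The next lemma is the induction step. When $Q(h)$ is close to $n$ and $t$ is small, it multiplies the quantum complexity by about $n^2$, but the key size only by about $n$.

\begin{lemma}\label{lem:step}
Let $f$ be a nonconstant partial function with a $(U,A)$-scheme, and put $\lambda=\log(2nUA)$. Then there is a partial function $f'$ with a $(U',A')$-scheme such that
\[
Q(f')=\Omega\bigl(Q(h)^2Q(f)\bigr),\qquad
U'=O\bigl(\lambda^2n(U+nA)\bigr),\qquad
A'=O(\lambda^2tnA).
\]
\end{lemma}

\begin{proof}
\emph{Blocks and hints.} A \emph{row} consists of $n$ inputs from the domain of $f$. It is \emph{true} if $h$ vanishes on their $n$ values. A \emph{block} consists of $2n$ rows, indexed by $[n]\times\{0,1\}$, such that for each $i$ exactly one of the rows $(i,0)$ and $(i,1)$ is true. Call this row $(i,y_i)$, and let $g$ map the block to $h(y)$. This is a variant of the block $k$-sum construction in~\cite{ABK}.

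We have $g=h\circ e\circ h\circ f$, where $e$ is the partial function with $e(0,1)=0$ and $e(1,0)=1$. By (Q1),
\begin{equation}\label{eq:Qg}
Q(g)=\Omega\bigl(Q(h)^2Q(f)\bigr).
\end{equation}
Also $Q(g)\leq2n^2U^2$, by Observation~\ref{obs:total} and (\ref{eq:upper}). So we can choose $m=O(\lambda)$ with $0.9^m\leq1/(144\,Q(g)^2)$.

There are two types of \emph{hints} for a block. Each hint \emph{lists} certain rows, each with a set $J\subseteq[n]$.
\begin{itemize}
\item A hint of type $1$ is a certificate $C$. It lists the rows in $C$, each with $J=[n]$. It is \emph{correct} if all these rows are true.
\item A hint of type $0$ consists of a string $y\in h^{-1}(0)$ and certificates $C_1,\ldots,C_n$. For each $i$, it lists the row $(i,1-y_i)$, with $J$ the set of variables of $C_i$. It is \emph{correct} if, for each $i$, the values in this row extend $C_i$.
\end{itemize}
A block with $g=b$ has a correct hint of type $b$. In every hint, the sets $J$ have total size at most $tn$.

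A \emph{note} consists of $m$ hints and one further bit, its \emph{value}. Its \emph{type} is the vector in $\{0,1\}^m$ formed by the types of its hints. We encode notes injectively by strings of length $K=O(mnt\log n)$.

\medskip\noindent\emph{The function.}
An input of the partial function $f^*$ consists of $m$ blocks $x^1,\ldots,x^m$ and of $2^m$ \emph{cells} of $K$ bits each, indexed by $\{0,1\}^m$. Put $\ell=(g(x^1),\ldots,g(x^m))$. We promise that cell $\ell$ holds a note of type $\ell$ whose hints are correct for the respective blocks. The value of $f^*$ is the value of this note.

We claim that $Q(f^*)=\Omega(Q(g))$. Take an algorithm for $f^*$ with $q$ queries. We may assume that $q\leq Q(g)$. Given $m$ blocks, run the algorithm with all cells set to zero. Writing a correct note of value $0$ into cell $\ell$ makes the acceptance probability at most $1/3$, and writing one of value $1$ makes it at least $2/3$. One of these changes moves the probability by at least $1/6$. By (Q3), measuring a random query reveals $\ell$ with probability at least $1/(144q^2)\geq0.9^m$. The claim follows from (Q2).

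Now choose $c=O(\lambda)$ as in Section~\ref{sec:pools} such that $2mn^2A2^{-c}\leq1/10$. In an input of $f^*$, each of the $2mn$ rows determines the tuple of keys that its $n$ members fit. Call the shifts $\sigma$ \emph{good} for the input if all these tuples are $[n]$-patterns. By Lemma~\ref{lem:shifts}, random shifts are good with probability at least $9/10$.

Let $f_\sigma$ be the restriction of $f^*$ to the inputs for which $\sigma$ is good. We can compute $f^*$ with error at most $1/5$ by drawing $\sigma$ and running an algorithm for $f_\sigma$ with error $1/10$. Hence some $\sigma$ satisfies $Q(f_\sigma)=\Omega(Q(f^*))$. Fix this $\sigma$ and put $f'=f_\sigma$. Together with (\ref{eq:Qg}), this proves the lower bound.

\medskip\noindent\emph{The wiring.}
We use a separate pool for each of the $2mn$ rows, all with shifts $\sigma$, and $K$ further slots called \emph{readers}. At a vertex $V$, positions are assigned as follows.
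\begin{itemize}
\item Call a row \emph{full} if the answers in its pool show an $[n]$-pattern whose key values $z\in\{0,1\}^n$ satisfy $h(z)=0$. For $d\in[m]$, let $\ell_d(V)=1$ if the set of full rows of block $d$ contains a certificate, and $\ell_d(V)=0$ otherwise. The $K$ readers receive the $K$ positions of cell $\ell(V)$.
\item Each pool is wired by some $w^\rho$, with positions taken in its own row. If the answers of the readers encode a note that lists this row with the set $J$, then $\rho$ consists of $J$ followed by $[n]\setminus J$, both in increasing order. Otherwise $\rho$ is the increasing order.
\end{itemize}

\noindent\emph{Property L.}
Consider the L-graph at $V$. The positions of the readers depend only on the answers in the pools. The positions in a pool depend only on the answers in that pool and on those of the readers. So there are no arcs between readers and none between different pools. By Lemma~\ref{lem:pool}, no cycle lies within one pool. Any cycle must therefore contain an arc from some pool slot $i$ to a reader.

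Adding $i$ then changes whether its row is full. Thus one of $V$ and $V\cup\{i\}$ shows an $[n]$-pattern in this pool that the other does not show. In particular, $i$ is private for this pattern. The vertex $V$ and all vertices $V\cup\{i'\}$ are within distance $2$ of the vertex that shows it. Lemma~\ref{lem:pattern}(a) with $J=[n]$ applies to \emph{every} order $\rho$, so $i$ has the same position at all these vertices, even when $i'$ is a reader. Hence no arc enters $i$, and there is no cycle.

\medskip\noindent\emph{The keys.}
A new key is specified by a note and, for each row that the note lists with a set $J$, a $J$-pattern. If the row is listed by a hint of type $1$, we require $h(z)=0$ for the values $z$ of the pattern. If it is the row $(i,1-y_i)$ of a hint of type $0$, we require the values to be those of $C_i$. The key assigns the encoding of the note to the readers, and the prescribed answers to the private slots of these patterns. Its value is that of the note.

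To see that this is a key, let $V$ lie in its face. The order of each listed row begins with its set $J$, so the positions of the private slots are constant by Lemma~\ref{lem:pattern}(a). For the readers, we show that $\ell(V)$ equals the type of the note.

If hint $d$ has type $1$, all rows of its certificate are full, so $\ell_d(V)=1$. Suppose that it has type $0$. By Lemma~\ref{lem:pattern}(b), the values of any $[n]$-pattern shown in row $(i,1-y_i)$ extend $C_i$, so this row is not full. All full rows of the block thus have the form $(i,y_i)$. They contain no certificate, because $h(y)=0$. Hence $\ell_d(V)=0$.

A vertex in the face of a key determines the note, and by Lemma~\ref{lem:pattern}(b) it then determines the patterns. So different keys have disjoint faces.

Given an input of $f'$, take the note in cell $\ell$. In each listed row, take the keys fitted by the members indexed by $J$. They form a $J$-pattern since $\sigma$ is good, and they have the required values since the hints are correct. This specifies a new key with the right value. The input fits it: the readers read cell $\ell$ because the note has type $\ell$, and the private slots have the positions given by Lemma~\ref{lem:pattern}(a).

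Finally, there are $K+2mncM$ slots, and every key has size at most $K+mtncA$. Since $m,c=O(\lambda)$ and $t\leq n$, these numbers satisfy the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $k\geq2$, and let $\nu=\lfloor T^{1/(k+2)}\rfloor$. Below, $\tilde O$ and $\tilde\Omega$ hide constants and powers of $\log\nu$ that depend on $k$.

Let $h$ be the problem in (Q4) with $r=k$, over a group of order $2^{k\lceil\log_2\nu\rceil}$ whose elements are written in binary. Then $n=k\nu\lceil\log_2\nu\rceil$. Any $k$ elements with sum zero force $h=1$, so we can take $t=k^2\lceil\log_2\nu\rceil$. A query to a bit can be simulated by two queries to an element, so $Q(h)=\Omega(\nu^{k/(k+1)})$.

Let $f_0$ be the identity on one bit. It has a $(1,1)$-scheme, with one slot of constant position and one key for each answer. Applying Lemma~\ref{lem:step} repeatedly gives functions $f_1,\ldots,f_k$ with $(U_j,A_j)$-schemes. By induction on $j$,
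\[
A_j=\tilde O(\nu^{j}),\qquad U_j=\tilde O(\nu^{j+1}),\qquad
Q(f_j)=\tilde\Omega\bigl(\nu^{2jk/(k+1)}\bigr).
\]
For large $T$ we have $U_k\leq T$. The total extension $F$ of $f_k$ from Observation~\ref{obs:total} satisfies
\[
Q(F)\geq Q(f_k)=\tilde\Omega\Bigl(T^{\frac{2k^2}{(k+1)(k+2)}}\Bigr).
\]
It remains to choose $k$ such that this exponent exceeds $2-\varepsilon$.
\end{proof}

\section{Siblings on cycles}\label{sec:soc}
We now ask which patterns of influence can occur in a consistent process at all. Let $G$ be a directed graph without loops on the parties $[n]$. If $(p,k)$ is an arc, then $p$ is a \emph{parent} of $k$, and $k$ is a \emph{child} of $p$. Two distinct parties with a common parent are \emph{siblings}.

Tselentis and Baumeler~\cite{TB} call $G$ \emph{admissible} if its arcs are exactly the direct influences of some consistent quantum causal model. They prove that every directed cycle of an admissible graph contains a pair of siblings, and they conjecture the converse. They also propose a classical model to realize such graphs, and they prove its consistency in a restricted case.

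In this model, each party receives one bit, and it answers by voting for one of its children or by abstaining. A party receives $1$ exactly if all its parents vote for it. The direct influences are then the arcs of $G$, so only consistency is in question. Fix a \emph{strategy} for each party, that is, a map from its bit to its vote. For $V\subseteq[n]$, let the parties in $V$ act on the bit $1$ and the others on the bit $0$, and put
\[
E(V)=\{k\in[n]:\text{all parents of $k$ vote for $k$}\}.
\]
The model is consistent if $E$ has exactly one fixed point for every choice of strategies. Since $G$ has no loops, $\phi(V)=V\oplus E(V)$ is the outmap of a cube orientation.

\begin{theorem}\label{thm:soc}
If every directed cycle of $G$ contains a pair of siblings, then $\phi$ is the outmap of a USO for every choice of strategies. Hence the voting model is consistent, and $G$ is admissible.
\end{theorem}

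Together with~\cite{TB}, this characterizes the admissible graphs. We follow the method by which Theorem~\ref{thm:GGL} is proved in~\cite{GGL}: pass to a minimal face that is not a USO, and find a forbidden cycle in the L-graph of its lowest vertex.

Such minimal faces are the \emph{pseudo USOs} of Bosshard and G\"artner~\cite{BG}. Richard~\cite{Richard} studies them as self-dual Boolean networks, and his analysis of networks of conjunctions contains the main step below. What we add is the application to causal structures. For the reader's convenience, we prove the one known fact that we need.

\begin{lemma}[\cite{BG,Richard}]\label{lem:puso}
Suppose that a cube orientation has a unique sink in every proper face, but not in the whole cube. Then antipodal vertices have the same outmap value.
\end{lemma}

\begin{proof}
Let $\psi$ be the outmap and $\Delta\neq\emptyset$ the set of dimensions. Every proper face is a USO, and the outmap of a USO is a bijection~\cite{SW}. For $\emptyset\neq I\subsetneq\Delta$, splitting the cube into faces with dimensions $I$ therefore gives $\sum_V(-1)^{|\psi(V)\cap I|}=0$. By Fourier inversion,
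\[
|\psi^{-1}(R)|=1+\gamma(-1)^{|R|},\qquad R\subseteq\Delta,
\]
for some constant $\gamma$. These numbers are nonnegative integers, and $|\psi^{-1}(\emptyset)|\neq1$. So $\gamma=\pm1$, and every value of $\psi$ is attained exactly twice. Two vertices with the same value cannot lie in a common proper face, so they are antipodal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:soc}]
Suppose that some face does not have a unique sink. Take a minimal one, with dimensions $\Delta$. By Lemma~\ref{lem:puso}, for each vertex $V$ of this face, each $k\in\Delta$ lies in exactly one of $E(V)$ and $E(V\oplus\Delta)$. So $k\in E(V)$ holds with probability $1/2$ when $V$ is a uniformly random vertex of the face.

The events ``$p$ votes for $k$'', for the parents $p$ of $k$, are independent, and each has probability $0$, $1/2$ or $1$. Hence exactly one parent $p(k)$ has probability $1/2$, and all other parents vote for $k$ throughout the face. In particular, $p(k)\in\Delta$.

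The L-graph of the face at its lowest vertex thus consists of the arcs $(p(k),k)$, $k\in\Delta$. Every vertex of this graph has an incoming arc, so there is a cycle, which is also a cycle of $G$. Let $a$ and $b$ be siblings on it, with common parent $r$. Within the face, $r$ sometimes votes for $a$ and sometimes for $b$, so it votes for neither of them throughout. Therefore $p(a)=r=p(b)$. But distinct vertices of a cycle have distinct predecessors, a contradiction.
\end{proof}

\section{Outlook}\label{sec:outlook}
Theorem~\ref{thm:main} determines the exponent in (\ref{eq:upper}), but not the lower-order factors. We do not know whether the loss of $T^\varepsilon$ can be made polylogarithmic.

For general quantum processes and total functions, the optimal exponent is now known to be at least $2$. It is at most $4$, because the polynomial method applies to such processes~\cite{AMP24} and $D(F)=O(\widetilde{\deg}(F)^4)$~\cite{ABKRT}. By (\ref{eq:upper}), classical deterministic processes cannot narrow this gap further.

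Our pools rely on the recursive structure of the function. Can every partition into subcubes of codimension at most $T$ be realized by a process with nearly $T$ slots? And can every process be replaced, at small cost, by one with property~L that computes the same function?

\begin{thebibliography}{99}
\small
\bibitem{ABK} S.~Aaronson, S.~Ben-David, and R.~Kothari. Separations in query complexity using cheat sheets. In \emph{Proc.\ STOC}, 2016.
\bibitem{ABKRT} S.~Aaronson, S.~Ben-David, R.~Kothari, S.~Rao, and A.~Tal. Degree vs.\ approximate degree and quantum implications of Huang's sensitivity theorem. In \emph{Proc.\ STOC}, 2021.
\bibitem{AMP24} A.~A. Abbott, M.~Mhalla, and P.~Pocreau. Quantum query complexity of Boolean functions under indefinite causal order. \emph{Phys.\ Rev.\ Research}, 6:L032020, 2024.
\bibitem{AMP25} A.~A. Abbott, M.~Mhalla, and P.~Pocreau. Classical and quantum query complexity of Boolean functions under indefinite causal order. In \emph{Proc.\ QPL}, 2025. arXiv:2506.05187.
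\bibitem{AKK} A.~Ambainis, M.~Kokainis, and R.~Kothari. Nearly optimal separations between communication (or query) complexity and partitions. In \emph{Proc.\ CCC}, 2016.
\bibitem{BW1} \"A.~Baumeler and S.~Wolf. The space of logically consistent classical processes without causal order. \emph{New J.\ Phys.}, 18:013036, 2016.
\bibitem{BW2} \"A.~Baumeler and S.~Wolf. Device-independent test of causal order and relations to fixed-points. \emph{New J.\ Phys.}, 18:035014, 2016.
\bibitem{BS} A.~Belovs and R.~\v{S}palek. Adversary lower bound for the $k$-sum problem. In \emph{Proc.\ ITCS}, 2013.
\bibitem{BBBV} C.~H. Bennett, E.~Bernstein, G.~Brassard, and U.~Vazirani. Strengths and weaknesses of quantum computing. \emph{SIAM J.\ Comput.}, 26:1510--1523, 1997.
\bibitem{BG} V.~Bosshard and B.~G\"artner. Pseudo unique sink orientations. arXiv:1704.08481, 2017.
\bibitem{review} F.~Costa, G.~Rubino, C.~Branciard, \v{C}.~Brukner, and M.~T. Quintino. Indefinite quantum causality. arXiv:2606.19438, 2026.
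\bibitem{Dourdent} H.~Dourdent, A.~Leitherer, E.-C. Boghiu, K.~Simonov, R.~Kunjwal, and A.~Ac\'in. What makes a causal loop consistent? arXiv:2609.39735, 2026.
\bibitem{GGL} Y.~Gao, B.~G\"artner, and J.~Lamperski. A new combinatorial property of geometric unique sink orientations. arXiv:2008.08992, 2020.
\bibitem{HLS} P.~H{\o}yer, T.~Lee, and R.~\v{S}palek. Negative weights make adversaries stronger. In \emph{Proc.\ STOC}, 2007.
\bibitem{Kimmel} S.~Kimmel. Quantum adversary (upper) bound. In \emph{Proc.\ ICALP}, 2012.
\bibitem{LMRSS} T.~Lee, R.~Mittal, B.~W. Reichardt, R.~\v{S}palek, and M.~Szegedy. Quantum query complexity of state conversion. In \emph{Proc.\ FOCS}, 2011.
\bibitem{LR} T.~Lee and J.~Roland. A strong direct product theorem for quantum query complexity. \emph{Comput.\ Complexity}, 22:429--462, 2013. arXiv:1104.4468.
\bibitem{OCB} O.~Oreshkov, F.~Costa, and \v{C}.~Brukner. Quantum correlations with no causal order. \emph{Nat.\ Commun.}, 3:1092, 2012.
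\bibitem{Rei} B.~W. Reichardt. Reflections for quantum query algorithms. In \emph{Proc.\ SODA}, 2011.
\bibitem{Richard} A.~Richard. Fixed point theorems for Boolean networks expressed in terms of forbidden subnetworks. \emph{Theoret.\ Comput.\ Sci.}, 583:1--26, 2015.
\bibitem{SS} I.~Schurr and T.~Szab\'o. Finding the sink takes some time. \emph{Discrete Comput.\ Geom.}, 31:627--642, 2004.
\bibitem{SD} M.-H. Shih and J.-L. Dong. A combinatorial analogue of the Jacobian problem in automata networks. \emph{Adv.\ Appl.\ Math.}, 34:30--46, 2005.
\bibitem{Shmueli} O.~Shmueli. What can be computed with indefinite causal structure? arXiv:2610.40573, 2026.
\bibitem{SW} T.~Szab\'o and E.~Welzl. Unique sink orientations of cubes. In \emph{Proc.\ FOCS}, 2001.
\bibitem{TB} E.-E. Tselentis and \"A.~Baumeler. Admissible causal structures and correlations. \emph{PRX Quantum}, 4:040307, 2023.
\bibitem{UW} E.~Upfal and A.~Wigderson. How to share memory in a distributed system. \emph{J.~ACM}, 34:116--127, 1987.
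\bibitem{VOKB} A.~Vanrietvelde, N.~Ormrod, H.~Kristj\'ansson, and J.~Barrett. Consistent circuits for indefinite causal order. arXiv:2206.10042, 2022.
\end{thebibliography}

\end{document}
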